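\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Friendly Rivalry in Large Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study how much a player must remember to cooperate without being exploitable. In the repeated $n$-person public goods game with rare implementation errors, a \emph{friendly rival} is a strategy that achieves full cooperation when everyone uses it and never earns less than any co-player. The best known construction remembers $2n-1$ rounds, and a published argument asserts that $n$ rounds are necessary. We show that the minimal memory is $n/2+O(\sqrt n)$, so the asserted bound is false for large groups. The saving comes from repairing errors gradually: play may settle into stalemates, which isolated errors then undo one player at a time. We also show that every friendly rival is evolutionarily robust for every group size, population size, and strength of selection. This was previously known only for two players.
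\end{abstract}

\section{Introduction}

Reciprocity has two tasks. It must restore cooperation after a mistake, and it must stop free riders from profiting by pretending to make mistakes. Most familiar strategies perform only one of them \citep{HCN2018}. Tit-for-tat cannot be outscored, but one error sets off lasting retaliation. Win-stay, lose-shift recovers from errors, but an unconditional defector outscores it. A strategy that performs both tasks is called a \emph{friendly rival} \citep{MB2020}. It is \emph{efficient}, in that a group of its users cooperates almost always when errors are rare. It is also \emph{defensible}, in that no co-player can earn more than its user in the long run, even if all co-players collude.

Friendly rivals exist in the $n$-person public goods game for every $n$ \citep{MB2021}. Two questions about them have remained unsettled for groups of more than two. How many past rounds must such a strategy remember? And does a population that uses it resist invasion?

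This paper answers the first question up to a lower-order term, and the second in full. We show that every friendly rival remembers at least $n/2$ rounds (Proposition~\ref{prop:lower}). We then construct a deterministic friendly rival that remembers $n/2+O(\sqrt n)$ rounds (Proposition~\ref{prop:upper}). It also meets the third criterion used in this literature, which asks that a strategy outscore unconditional cooperators. Finally, we show that no mutant fixes in a population of friendly rivals with more than neutral probability (Proposition~\ref{prop:robust}).

The threshold $n/2$ comes from comparing two costs, each measured in errors. Defensibility makes universal defection a trap, and leaving it takes at least $n-1$ errors. Falling into it takes at most $2m$ errors when memory is $m$, because two players who defect for $m$ rounds can no longer trust each other. Efficiency therefore requires $2m>n-1$. The difficulty is to design a strategy for which there is no substantially cheaper way into the trap.

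Our strategy does so with three devices. First, a player who has been let down keeps contributing at a low rate, and she records her remaining patience in the spacing of her contributions. Second, she audits her own past actions and cooperates for a long time after an error. Falsifying her record then takes nearly $m$ errors, and one false record does not bring down the group. Third, an isolated error can renew one player's patience without reducing anyone else's. Cooperation resumes once every player has been renewed.

The two papers closest to ours are \citet{MB2018,MB2021}. The later one constructs the strategy CAPRI-$n$, with memory $2n-1$, which is the shortest memory we know of for general $n$. It proves evolutionary robustness for $n=2$ and leaves the case $n\ge3$ open. The earlier one solves the three-person game by enumeration and argues that memory $n$ is necessary in general. That argument has three steps: (a) leaving universal defection takes $n-1$ errors; (b) an efficient strategy must therefore correct any $n-1$ errors; and (c) a defensible strategy that corrects any $k$ errors has memory greater than $k$. We use (a) and have no objection to (c). Step (b) is false. Play that fails to return to cooperation need not be as hard to rescue as universal defection. Our strategy is efficient although it fails to correct some pairs of errors.

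\subsection{Related Literature}

Strategies that cannot be outscored are studied by \citet{DOS2012} and \citet{Ueda2022}, and they include some of the zero-determinant strategies of \citet{PD2012}. \citet{YBC2017} and \citet{MB2020} combine this property with error correction in the prisoner's dilemma. \citet{SP2016} and \citet{Hilbe2017} examine how longer memory supports cooperation, without requiring defensibility.

Several ingredients of our proofs have precedents. Accepting punishment after one's own error is the principle behind contrite tit-for-tat \citep{Sugden1986,Boyd1989} and behind CAPRI-$n$. Storing information in patterns of play is central to the bounded-memory folk theorem of \citet{BCS2016}. \citet{Ellison2000} shows that intermediate steady states can speed up transitions driven by rare errors.

Evolutionary robustness is due to \citet{SP2013}. The weighted payoff sum in our proof is the one that governs fixation under weak selection in multiplayer games \citep{KI2009,GT2010}. We pass to arbitrary selection by Jensen's inequality, as is done for two players in \citet{MB2020,MB2021}. We cap the mutant's payoff using the bound on total payoff. \citet{MB2021} do this for a single deviator, and \citet{WW2026} do it at every population share in a model of preference evolution with partner choice.

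\section{Stage Game, Errors, and Strategies}\label{sec:model}

There are $n\ge2$ players. In every round, each either cooperates ($c$) or defects ($d$). If $k$ players cooperate, everyone receives a benefit $f(k)$ and each cooperator pays a cost of $1$. We assume that full cooperation maximizes the total payoff $nf(k)-k$. The linear public goods game has $f(k)=\rho k/n$ with $1<\rho<n$.

We call a round in which a player cooperates a \textbf{contribution} of hers. Over any period, player $j$'s payoff exceeds player $i$'s by the number of $i$'s contributions minus the number of $j$'s. We call this difference the \textbf{loss} of $i$ to $j$. Intervals such as $[s,t)$ denote sets of rounds.

The \textbf{window} of length $m$ at round $t$ lists all actions taken in $[t-m,t)$. A \textbf{memory-$m$ strategy} maps the window, seen from the player's own position, to a probability of choosing $c$. It is \textbf{anonymous} if it is invariant to permutations of the co-players. Each chosen action is reversed with probability $\eps$, independently across players and rounds. We call a reversal an \textbf{error}. Players observe realized actions only.

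Let $\CC$ and $\DD$ be the windows that contain only $c$ and only $d$, respectively. If everyone uses the same memory-$m$ strategy and $\eps\in(0,1/2]$, the window is an irreducible Markov chain. Write $\pi_\eps$ for its stationary distribution. The following criteria are those of \citet{MB2018,MB2021}.

\begin{definition}\label{def:fr}
A memory-$m$ strategy is
\begin{itemize}[itemsep=0pt]
\item[(i)] \textbf{efficient} if $\pi_\eps(\CC)\to1$ as $\eps\to0$;
\item[(ii)] \textbf{defensible} if, when $\eps=0$, its user's expected average loss to each co-player has nonpositive limit superior, for every initial window and all strategies of the co-players;
\item[(iii)] \textbf{distinguishing} if, when all co-players always choose $c$, its user's long-run payoff exceeds theirs by an amount that stays bounded away from zero as $\eps\to0$.
\end{itemize}
A \textbf{friendly rival} is an efficient and defensible strategy.
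\end{definition}

Throughout, $n$ is fixed as $\eps\to0$. Constants in bounds of the form $O(\eps^k)$ may depend on $n$ and on the strategy.

\section{Friendly Rivalry with Short Memory}\label{sec:memory}

\subsection{A Lower Bound}

We begin with a bound that also covers mixed and non-anonymous strategies.

\begin{proposition}\label{prop:lower}
Every friendly rival in the $n$-person game has memory $m\ge n/2$.
\end{proposition}

To see why, call a player \textbf{idle} if she has no contribution in the window. An idle player who sees another idle player must defect, since otherwise her co-players could recreate the situation and exploit her indefinitely. Two idle players therefore stay idle, and everyone else eventually joins them. Making two players idle takes at most $2m$ errors, whereas escaping from $\DD$ takes at least $n-1$.

\subsection{The Strategy}

Fix $n\ge8$ and set
\[
K=\lceil3\sqrt n\,\rceil+3,\qquad L=2K+1,\qquad F=\lceil n/2\rceil+4 .
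\]
Let $M$ be the smallest multiple of $L$ such that
\begin{equation}\label{eq:M}
M\ge8L\qquad\text{and}\qquad M-3L-\frac{2M}{K}-2\ge F,
\end{equation}
and let $m=M+6L$. Then $m=n/2+O(\sqrt n)$.

The strategy has two layers: a base rule with memory $6L$, and an audit of the player's own compliance with that rule. Under the base rule, a player who has left full cooperation contributes twice in every $L$ rounds. She tolerates a co-player who falls below this rate, provided that he makes up for it promptly.

\begin{definition}\label{def:default}
A player is \textbf{in default} at round $t$ if he has at most one contribution in $[t-2L,t-L)$ and at most three in $[t-L,t)$.
\end{definition}

The \textbf{gap} of a contribution is the number of rounds since the same player's previous contribution. If there is no previous one, the gap is infinite.

\begin{definition}\label{def:base}
The \textbf{base rule} $\beta$ is defined at round $t$ as follows. Suppose that the player's last contribution $s$ lies in $[t-4L,t)$ and has gap $g$. Then $\beta$ prescribes $c$ if and only if $t\ge s+\Delta(s)$, where the \textbf{delay} $\Delta(s)$ is given by (R1)--(R5).
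\begin{itemize}[itemsep=2pt]
\item[(R1)] If $g=1$ and some player defected in round $s-1$, we call $s$ a \textbf{restart}, and $\Delta(s)=K$.
\item[(R2)] Suppose that $g\le2$ and $s$ is not a restart. If everyone cooperated in round $s$, then $\Delta(s)=1$. If $g=1$, someone defected in round $s$, and all who did so cooperate in round $s+1$, then $\Delta(s)=2$. Otherwise $\Delta(s)=K-1$.
\item[(R3)] If $3\le g\le K$, then $\Delta(s)=L-g$, with one exception: $\Delta(s)=1$ if $g=K$ and all players took the same actions in $[s-K,s]$.
\item[(R4)] If $K<g\le L-3$, put $k=L-g$. If no co-player is in default at $s$, then $\Delta(s)=k$. Otherwise $\Delta(s)=k-1$ when $k\ge4$, and $\Delta(s)=\infty$ when $k=3$.
\item[(R5)] If $g\ge L-2$, then $\Delta(s)=3$.
\end{itemize}
The remaining case is covered by the following clause.
\begin{itemize}
\item[(R6)] If the player has no contribution in $[t-4L,t)$, then $\beta$ prescribes $c$ if and only if no co-player is in default at any of the rounds $t$, $t-L$, and $t-2L$.
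\end{itemize}
\end{definition}

The prescription at $t$ depends only on play in $[t-6L,t)$. In particular, (R2) consults round $s+1$ only when $t\ge s+2$.

The rule is easiest to read in terms of patience. A \textbf{frame of level $k$}, for $3\le k\le K$, is an interval $[s,s+L)$ in which the player contributes exactly in rounds $s$ and $s+k$, followed by a contribution in round $s+L$. A player repeats frames of the same level until she sees a default, and then she moves down one level. If she sees a default at level $3$, she stops contributing until the others have paid enough. Full cooperation, which is governed by (R2), lies between levels $K$ and $K-1$. A group enters it when all members play level-$K$ frames in unison. A player leaves it for level $K-1$.

\begin{definition}\label{def:omega}
A player's action is an \textbf{offense} if it differs from the prescription of $\beta$, unless it is a $c$ that immediately follows a $c$ of her own. She is \textbf{guilty} at round $t$ if she committed an offense in $[t-M,t)$. Her \textbf{plain action} is $c$ if she is guilty, and the prescription of $\beta$ otherwise.

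The strategy $\Omega$ chooses the plain action, with one exception. If the player is guilty, she defected in round $t-2$, and all co-players cooperated throughout $[t-m,t)$, then $\Omega$ chooses $d$. We call this choice a \textbf{probe}.
\end{definition}

Guilt can be computed from the last $M+6L$ rounds, so $\Omega$ is a deterministic and anonymous memory-$m$ strategy. Probes serve only to exploit unconditional cooperators. They adapt the second rule of \citet{MB2018}.

\subsection{Recovery through Stalemates}

We can now state our main result.

\begin{proposition}\label{prop:upper}
For every $n\ge8$, the strategy $\Omega$ has the following properties.
\begin{itemize}[itemsep=0pt]
\item[(i)] It is defensible. From any initial window, a user who makes no errors never accumulates a loss of more than $M+7K+2$ to any co-player.
\item[(ii)] It is efficient, with $\pi_\eps(\CC)=1-O(\eps)$.
\item[(iii)] It is distinguishing.
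\end{itemize}
Consequently, the minimal memory of a friendly rival is $n/2+O(\sqrt n)$, whether or not the strategy is also required to be deterministic, anonymous, and distinguishing.
\end{proposition}

Part (i) holds because a player's level can rise only through her own errors, and she loses a bounded amount at each level. Part (ii) is the substantial claim. The next example shows how cooperation is lost and regained.

\begin{example}\label{ex:stalemate}
Start from $\CC$, and let player 1 defect by error in round $0$. The others defect in round $1$, while player 1 is guilty and cooperates. By (R2), everyone cooperates from round $2$ on.

Now suppose that player 1 errs in both rounds $0$ and $1$. The others switch to frames of level $K-1$, and she too adopts frames once her guilt expires. Without further errors, this continues forever. Everyone contributes at the same low rate, so nobody is in default and nobody loses patience.

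A later error by one player, suitably timed, ends in a restart and puts her at level $K$. She shows this by the spacing of her contributions, at no cost to herself or to others. After $n$ such errors, all players are at level $K$ and in unison, and (R3) returns them to $\CC$. The errors may be arbitrarily far apart. The expected time to recovery is therefore of order $1/\eps$, while breakdowns occur at a rate of order $\eps^2$.
\end{example}

It remains to rule out a collapse to $\DD$ during such an episode. Isolated errors cause no defaults, because a guilty player overpays. Wearing down the group's patience takes many dense bursts of errors. The only shortcut is for a player to err so persistently that her own record passes the audit and shows a low level. This takes at least $F>n/2$ departures from the plain action. One such player does little harm, since the others keep contributing and (R6) brings her back. Two such players require more than $n$ errors, and $n$ errors suffice to reach $\CC$ from anywhere.

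\begin{remark}
We have not optimized the constants, and CAPRI-$n$ has shorter memory than $\Omega$ in small groups. For a concrete violation of the bound $m\ge n$, take $n=40{,}000$. Then $K=603$, $L=1207$, $M=24{,}140$, and $m=31{,}382$.
\end{remark}

\section{Evolutionary Robustness}\label{sec:robust}

We next ask whether a friendly rival resists invasion. A population of size $N\ge n$ contains residents and mutants, each with a finite-memory strategy. Groups of $n$ are drawn, and positions within them assigned, uniformly at random. In a group with $k$ mutants, let $a_k$ and $b_k$ be the average long-run payoffs of a mutant and of a resident. When the population has $j$ mutants, let $\bar a(j)$ and $\bar b(j)$ be the corresponding expected payoffs.

As in \citet{MB2021}, individuals imitate one another according to the Fermi rule with selection strength $\sigma\ge0$. A single mutant then takes over with probability $\phi_\eps$, where
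\begin{equation}\label{eq:fix}
\frac1{\phi_\eps}=\sum_{i=0}^{N-1}\exp\Big(\sigma\sum_{j=1}^{i}\big[\bar b(j)-\bar a(j)\big]\Big).
\end{equation}
The same formula holds for the Moran process with exponential fitness.

\begin{definition}
The resident strategy is \textbf{evolutionarily robust} at $(N,\sigma)$ if $\limsup_{\eps\to0}\phi_\eps\le1/N$ for every finite-memory mutant.
\end{definition}

\begin{proposition}\label{prop:robust}
For every $n\ge2$, every friendly rival is evolutionarily robust at every $N\ge n$ and every $\sigma\ge0$.
\end{proposition}

The proof rests on an identity. Let $\gamma=N(N+1)/[n(n+1)]$ and $\delta=N(N-n)/[n(n+1)]$. Then
\begin{equation}\label{eq:W}
\sum_{j=1}^{N-1}(N-j)\big[\bar b(j)-\bar a(j)\big]
=\gamma\sum_{k=1}^{n-1}(n-k)(b_k-a_k)+\delta\sum_{k=1}^{n}(b_0-a_k).
\end{equation}
As errors vanish, defensibility makes the first sum on the right nonnegative. It also keeps the mutant's payoff at or below the group average, and efficiency makes $b_0$ the largest possible average. Hence the second sum is nonnegative as well. Convexity of the exponential does the rest.

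\begin{example}
For $n=3$, \citet{MB2021} suggest that the following mutant, if it exists, would invade. It cooperates fully with two residents, causes cooperation to fail in groups with two mutants, and is efficient with its own kind. In the limit, $a_1=b_1=a_3=b_0$ and $a_2=b_2<b_0$. The right side of \eqref{eq:W} is then $\delta(b_0-a_2)$, which is positive for $N>3$. Such a mutant does not invade: for $\sigma>0$ it fixes with less than neutral probability.
\end{example}

\section{Concluding Remarks}

Friendly rivalry in a group of $n$ requires a memory of about $n/2$ rounds, and this much is enough. Any strategy that achieves it, including CAPRI-$n$ and $\Omega$, is evolutionarily robust in well-mixed populations of every size.

Two questions remain. First, we have not determined the exact minimum, since our bounds differ by $O(\sqrt n)$. Second, efficiency is a statement about vanishing errors in a group of fixed size, and $\Omega$ needs errors to be very rare. It would be useful to know how the required memory changes when the error rate is only polynomially small in $n$.

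\appendix

\section{Omitted Proofs}

For a window $h$, let $T_h$ be the first round $t\ge1$ at which the window is $h$. A subscript on $\PP$ or $\EE$ gives the window at round $0$.

\subsection{Proofs for Section \ref{sec:memory}: Memory}

\subsubsection{Proof of Proposition \ref{prop:lower}}

Fix a friendly rival with memory $m$. Let $h$ be a window in which distinct players $i$ and $j$ are idle. We first show that $i$ chooses $d$ at $h$ with probability one.

Start from $h$ with $\eps=0$, and let each co-player of $i$ repeat his $m$ actions in $h$ periodically. The window and the round number modulo $m$ form a finite Markov chain. Player $j$ never cooperates, so defensibility implies that $i$ never cooperates in any recurrent class that the chain can reach. In such a class, the window equals $h$ at every round divisible by $m$. Hence $i$ chooses $d$ at $h$.

Now let everyone use the strategy, and let $S$ be the set of windows with at least two idle players. Without errors, play that starts in $S$ stays in $S$, because the idle players remain idle. By defensibility, nobody cooperates in any recurrent class within $S$. Error-free play from $S$ therefore reaches $\DD$ in bounded expected time.

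For $\eps>0$, start in $S$ and stop at the first positive time at which the window equals $\DD$ or lies outside $S$. Let $p_k$ be the largest probability, over starting windows, that at least $k$ errors occur before stopping, with $p_k=1$ for $k\le0$. By the bound on the expected time, the probability that the first round with errors precedes stopping and contains $\ell$ errors is $O(\eps^\ell)$. Thus $p_k\le\sum_{\ell=1}^nO(\eps^\ell)\,p_{k-\ell}$, and $p_k=O(\eps^k)$ by induction.

To leave $S$ from $\DD$, at least $n-1$ players must cease to be idle, and each can do so only by an error. Hence
\[
\PP_\DD(T_\CC<T_\DD)=O(\eps^{n-1}).
\]
Starting from $\CC$, players 1 and 2 both defect in the next $m$ rounds with probability at least $\eps^{2m}$. The window then lies in $S$ and has not returned to $\CC$. From there it reaches $\DD$ without errors with probability bounded away from zero. Hence $\PP_\CC(T_\DD<T_\CC)\ge\eta\eps^{2m}$ for some $\eta>0$.

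Observing the chain only at $\CC$ and $\DD$ gives
\[
\pi_\eps(\CC)\,\PP_\CC(T_\DD<T_\CC)=\pi_\eps(\DD)\,\PP_\DD(T_\CC<T_\DD).
\]
So $\pi_\eps(\DD)/\pi_\eps(\CC)$ is at least a positive constant times $\eps^{2m-n+1}$. Efficiency requires this ratio to vanish. Therefore $2m>n-1$, that is, $m\ge n/2$. \qed

\subsubsection{Preliminaries for Proposition \ref{prop:upper}}

We record three lemmas that are used throughout the proof.

\begin{lemma}\label{lem:basic}
\begin{itemize}[itemsep=0pt]
\item[(a)] A user of $\Omega$ who is not guilty remains so until she errs. If she neither errs nor probes in $[u,u+M]$, she is not guilty at $u+M+1$.
\item[(b)] Suppose that everyone uses $\Omega$. If a player probes in round $t$, then each co-player erred in round $t-1$, and none of these errors is an offense. At most one player probes in any round.
\item[(c)] Suppose that everyone uses $\Omega$. If all players cooperate in two consecutive rounds, they continue to cooperate until the next error.
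\end{itemize}
\end{lemma}

\begin{proof}
(a) A player who is not guilty follows $\beta$ and commits no offense. A player who is guilty throughout $[u,u+M]$ cooperates in all these rounds, and only the first of these actions can be an offense.

(b) A co-player cooperated throughout $[t-m,t)$, so he committed no offense after round $t-m$. He was therefore not guilty at $t-1$. His contribution in round $t-2$ had gap $1$, and the prober defected in that round. By (R1) and (R2), its delay was at least $2$, so his cooperation in round $t-1$ was an error. It followed a $c$ of his own and was not an offense. Finally, the prober's defection in round $t-2$ prevents any co-player from probing at $t$.

(c) Nobody can probe. Guilty players cooperate, and the others cooperate by (R2).
\end{proof}

Assign a \textbf{level} to each contribution according to the clause that gives its delay. The level is $K$ under (R1), $K-\frac12$ under (R2), $g$ under (R3), $L-g$ under (R4), and $3$ under (R5).

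\begin{lemma}\label{lem:level}
Suppose that a player follows $\beta$ from her contribution $s$ through her next contribution $s'$. Then $s'$ is not a restart, and its level is at most that of $s$.
\end{lemma}

\begin{proof}
The gap of $s'$ is $\Delta(s)$ if this is finite, and it exceeds $4L$ otherwise. A delay of $1$ occurs only when everyone cooperated in round $s$, so $s'$ is not a restart. The comparison of levels follows by inspecting (R1)--(R5).
\end{proof}

\begin{lemma}\label{lem:count}
Let $I_1,\dots,I_r$ be consecutive intervals of length $L$, with $I_q=[t_q-L,t_q)$. If a player is not in default at any of $t_2,\dots,t_r$, he has at least $2(r-1)$ contributions in their union.
\end{lemma}

\begin{proof}
Each $I_q$ with $q<r$ and at most one contribution is followed by an interval with at least four. The resulting pairs are disjoint. Every unpaired interval, except possibly $I_r$, has at least two contributions.
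\end{proof}

\subsubsection{Proof of Proposition \ref{prop:upper}(i)}

Let player $i$ use $\Omega$ without errors from an arbitrary window. Fix arbitrary actions of the co-players, a co-player $j$, and a finite horizon.

Player $i$ has no loss before the first round $u$ in which some co-player defects. She cannot probe in the $m$ rounds after $u$. By Lemma~\ref{lem:basic}(a), she follows $\beta$ forever from round $u+M+2$ on, and her loss before that round is at most $M+2$. By Lemma~\ref{lem:level}, her later contributions split into consecutive \emph{stages} of constant level. We bound the loss in each stage, cut off at the horizon if necessary.

Consider the stage of level $K-\frac12$. If a contribution $s$ is followed by another one in this stage, its delay is $1$ or $2$. In either case $j$ contributes in $[s,s+\Delta(s))$. The loss in this stage is therefore at most $1$.

Next, consider a run of $r$ consecutive frames of the same level. By (R4), no co-player is in default at the start of any frame after the first. Applying Lemma~\ref{lem:count} to the first $r-1$ frames shows that $j$ contributes at least $2(r-2)$ times. Player $i$ contributes $2r$ times, so her loss over the run is at most $4$. A stage of integer level $k\ge4$ consists of one such run and at most three other contributions. Its loss is at most $7$.

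Finally, split the stage of level $3$ after each contribution with infinite delay. The first piece has loss at most $7$, as above. In any later piece in which $i$ contributes, her first contribution is made under (R6). In the preceding $4L$ rounds she contributed nothing, while $j$ contributed at least six times by Lemma~\ref{lem:count}. The rest of the piece consists of a run of frames and at most two other contributions. The loss in the piece is thus at most $-6+4+2=0$.

There are at most $K-2$ stages of integer level, so the total loss is at most $M+2+7K$. \qed

\subsubsection{Proof of Proposition \ref{prop:upper}(ii)}

Let everyone use $\Omega$. We first prove four deterministic lemmas and then estimate the return time to $\CC$. We regard a play as indexed by all integers and specify its past when needed.

A \textbf{slip} is an action that differs from the plain action. Every slip is an error or a probe, and every defection by a guilty player is a slip. Round $t$ is \textbf{heavy} if some player slips at least $L-3$ times in $[t-L,t)$. A player \textbf{rests} at round $u$ if she has no contribution in $[u-4L,u)$, or if her last contribution before $u$ has infinite delay. Note that every finite delay is at most $L-3$.

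\begin{lemma}\label{lem:default}
Suppose that player $j$ is in default at $t$ and that $t$ is not heavy. Then:
\begin{itemize}[itemsep=0pt]
\item[(a)] he commits no offense in $[t-M,t-L)$, and he rests at some round of $[t-3L,t-L)$;
\item[(b)] some co-player of $j$ is in default at some round of $[t-8L,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An offense in $[t-M,t-L)$ would make $j$ guilty throughout $[t-L,t)$. He defects at least $L-3$ times in that interval, so $t$ would be heavy. Hence there is no such offense. In particular, he cooperates in $[t-M,t-L)$ whenever $\beta$ prescribes $c$.

Suppose that he does not rest in $[t-3L,t-L)$. Since finite delays are at most $L-3$, he contributes in $[t-3L,t-2L)$. Let $s$ be his last contribution there. His next contribution $s'$ satisfies $t-2L\le s'\le s+L-3$. Its gap $g=s'-s$ is at most $L-3$, and its delay is finite. Clauses (R1)--(R4) then give $g+\Delta(s')\le L$. So he contributes again after $s'$ and no later than round $s+L<t-L$. He thus has two contributions in $[t-2L,t-L)$, which contradicts the default.

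(b) Let $j$ rest at $u\in[t-3L,t-L)$, and let $s$ be his last contribution before $u$. He commits no offense in $[u-4L,u)$, because $M\ge8L$. There are three cases.
\begin{itemize}[itemsep=0pt]
\item If $s\ge u-4L$, then $\Delta(s)=\infty$ by the definition of resting.
\item If $s=u-4L-1$, then he defected in round $s+4L$ without an offense, so again $\Delta(s)=\infty$.
\item If $s<u-4L-1$ or $s$ does not exist, then he defected in round $u-1$ in accordance with (R6).
\end{itemize}
In the first two cases a co-player is in default at $s\ge t-7L-1$. In the third, a co-player is in default at one of $u-1$, $u-1-L$, and $u-1-2L$.
\end{proof}

Say that a player \textbf{forges} if she commits an offense in some round $v$ and then, in $J=(v,v+M-3L]$, commits no offense and makes no contribution with gap at most $2$. In that case she is guilty throughout $J$. Consider three consecutive contributions $s<s'<s''$ of hers in $J$. If $s'-s\le K$, then (R3) gives $s''-s'\ge K+1$, since a gap of $1$ is excluded. So $s''-s>K$ in all cases, and she has at most $2M/K+2$ contributions in $J$. By \eqref{eq:M},
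\begin{equation}\label{eq:forge}
\text{a player who forges slips at least $F$ times within $M$ consecutive rounds.}
\end{equation}
Put $B=\lceil(K-3)/9\rceil$.

\begin{lemma}\label{lem:safe}
Consider a play in which everyone cooperates before round $0$. Suppose that at most one player forges, and that there are no $B$ heavy rounds that are pairwise at least $L$ apart. If some player is in default at $t$, then $[t-8L,t]$ contains a heavy round.
\end{lemma}

\begin{proof}
We prove by induction on $t$ both the stated claim and the following one: if a player who never forges is in default at $t$, then $t$ itself is heavy. There are no defaults at $t\le0$. Suppose that $j$ is in default at $t$ and that $t$ is not heavy.

First suppose that $j$ never forges. By Lemma~\ref{lem:default}(a), he commits no offense in $[t-M,t-L)$ and rests at some $u\in[t-3L,t-L)$. We claim that he has a contribution with gap at most $2$ before $u$, after which he commits no offense before $t-L$. If he has no offense before $t-L$, a sufficiently early round will do. Otherwise his last such offense is in a round $v<t-M$. Since he does not forge, he has a contribution with gap at most $2$ in $(v,v+M-3L]$, and this interval ends before $t-3L$. This proves the claim.

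Let $s$ be his last contribution before $u$ with gap at most $2$. In $(s,u)$ he follows $\beta$ exactly, because any departure that is not an offense would be a contribution with gap $1$. After $s$, he therefore begins at level $K$ or $K-1$. To rest at $u$, he must descend to level $3$ and then make a contribution with infinite delay. By (R4), this requires defaults at $K-3$ or more rounds before $u$, pairwise at least $L$ apart.

Take the first of these rounds and every ninth one after it. This gives at least $B$ rounds that are pairwise at least $9L$ apart. By the induction hypothesis, each of them is heavy or has a heavy round among the preceding $8L$ rounds. We obtain $B$ heavy rounds that are pairwise at least $L$ apart, a contradiction.

Hence $j$ is the one player who forges. By Lemma~\ref{lem:default}(b), a co-player is in default at some round of $[t-8L,t)$. That co-player never forges, so that round is heavy by the induction hypothesis.
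\end{proof}

A \textbf{stalemate} is an error-free play of period $L$ in which nobody is guilty and each player repeats frames of a fixed level. Nobody is in default in a stalemate. The exception in (R3) never applies in one, since it would produce a gap of $1$.

\begin{lemma}\label{lem:stalemate}
\begin{itemize}[itemsep=0pt]
\item[(a)] Suppose that a play has no errors from round $t$ on and has defaults at only finitely many later rounds. Then by round $t+2^{nm}$, its window is $\CC$ or belongs to a stalemate.
\item[(b)] In a stalemate, let some co-player of $i$ start his frames in rounds congruent to $z$ modulo $L$. Suppose that $i$ errs in a round $u\equiv z$ and that there are no other errors. Then by round $u+2m$, the window is $\CC$ or belongs to a new stalemate. In the new stalemate, $i$ starts frames of level $K$ in rounds congruent to $z$, and the co-players' frames are unchanged.
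\end{itemize}
\end{lemma}

\begin{proof}
(a) The window evolves deterministically and enters a cycle within $2^{nm}$ rounds. On the cycle there are no defaults. By Lemma~\ref{lem:basic}, there are no probes and nobody is guilty. Thus every player follows $\beta$ and keeps contributing, and her level is constant by Lemma~\ref{lem:level}. If all levels are integers, the cycle is a stalemate.

Suppose instead that some player has level $K-\frac12$. All her delays are $1$ or $2$. By (R2), no co-player then defects more than twice in a row, so no co-player plays frames. Hence everyone has level $K-\frac12$. If all gaps equal $1$, the window is $\CC$. Otherwise some contribution $s$ has gap $2$. Its delay is not $K-1$, so everyone cooperated in round $s$. By (R2), everyone cooperates in round $s+1$ as well. Lemma~\ref{lem:basic}(c) then contradicts the recurrence of a gap of $2$.

(b) A single error triggers no probe, by Lemma~\ref{lem:basic}(b), and it creates no heavy round. There is no default before $u$, and Lemma~\ref{lem:default}(b) rules out a first default. The co-players therefore keep their frames unless the exception in (R3) applies.

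If the exception applies to some player at a round $s\ge u$, then everyone contributes in round $s$ with gap $K$, and the exception applies to all. Everyone, guilty or not, cooperates in round $s+1$. By Lemma~\ref{lem:basic}(c), the window is $\CC$ at round $s+m$.

As long as the exception does not apply, the designated co-player defects in all rounds congruent to $z-1$. There are two cases for player $i$.
\begin{itemize}[itemsep=0pt]
\item Her error is a $c$ that follows a $c$ of her own. Then it is not an offense, and round $u$ is a restart.
\item Her error is an offense. Then she is guilty and cooperates in $[u+1,u+M]$. None of these actions is an offense. Each follows a $c$ of her own, except when she defected in round $u$, and in that case $\beta$ still prescribes $c$ in round $u+1$. So she is not guilty at $u+M+1$. Since $L$ divides $M$, round $u+M$ is a restart.
\end{itemize}
In both cases she goes on to play frames of level $K$ that start in rounds congruent to $z$. Either the exception applies by round $u+M+L$, or play is periodic from round $u+M$ on and the exception never applies. The time bound follows from $M+L\le m$.
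\end{proof}

\begin{lemma}\label{lem:universal}
We have $\max_h\EE_h[T_\CC]=O(\eps^{-n})$.
\end{lemma}

\begin{proof}
It suffices to find, from each window, a path to $\CC$ of bounded length with exactly $n$ errors. Let there be no errors before round $t=M+2$. By Lemma~\ref{lem:basic}, nobody is guilty at $t$.

In round $t$, let every player err for whom an error would be an offense. Each remaining player defects in round $t$, as $\beta$ prescribes. Let each of them err in round $t+1$. This is an offense, because her previous action was $d$.

All these errors are offenses, so none triggers a probe. Everyone is guilty at $t+2$ and $t+3$ and cooperates in both rounds. Lemma~\ref{lem:basic}(c) completes the path.
\end{proof}

We now start the chain at $\CC$, with full cooperation in all negative rounds, and write $T=T_\CC$. Since $\pi_\eps(\CC)=1/\EE[T]$, it is enough to show that $\EE[T]=1+O(\eps)$.

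\medskip\noindent\emph{Step 1: dangerous patterns of errors are rare.}
Let $\mathcal B_t$ be the event that the errors in $[0,t)$ include one of the following:
\begin{itemize}[itemsep=0pt]
\item two disjoint sets of $F-1$ errors, each confined to $M$ consecutive rounds;
\item $B$ disjoint sets of $L-4$ errors, each confined to $L$ consecutive rounds.
\end{itemize}
Put $H=\lceil\eps^{-2}\rceil$. A union bound gives
\begin{equation}\label{eq:bad}
\PP(\mathcal B_H)=O\big(H^2\eps^{2F-2}+H^B\eps^{B(L-4)}\big)=O\big(\eps^{2F-6}+\eps^{B(L-6)}\big)=O(\eps^{n+1}).
\end{equation}
Here we used $2F-6\ge n+2$ and $B(L-6)\ge(\sqrt n/3)(6\sqrt n+1)\ge2n$.

\medskip\noindent\emph{Step 2: otherwise, recovery is fast.}
Fix a history up to round $t$ outside $\mathcal B_t$, and continue it without errors. Since $n\ge8$, we have $n-1\ge F-1$. So at most one round contains $n-1$ or more errors. By Lemma~\ref{lem:basic}(b), the whole play contains at most one probe. Hence all slips but at most one are errors.

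By \eqref{eq:forge}, two forging players would produce the first pattern in $\mathcal B_t$. Likewise, $B$ heavy rounds that are pairwise at least $L$ apart would produce the second. Lemma~\ref{lem:safe} therefore applies. There are finitely many slips, so there are finitely many heavy rounds and finitely many rounds with defaults. By Lemma~\ref{lem:stalemate}(a), the continuation reaches $\CC$ or a stalemate within $2^{nm}$ rounds.

In a stalemate, let player $n$ start his frames in rounds congruent to $z$. Apply Lemma~\ref{lem:stalemate}(b) to players $1,\dots,n-1$ in turn, with player $n$ as the designated co-player. Then apply it to player $n$, with player $1$ as the designated co-player. There is no stalemate in which all players have level $K$ and start their frames together, because the exception in (R3) would apply. So $\CC$ is reached by the last step at the latest.

To bound the probability of this course of events, let $E=\lceil1/\eps\rceil$, and divide the next $(n+1)E$ rounds into epochs $0,\dots,n$ of length $E$. Require that epoch $0$ contain no error. Until $\CC$ is reached, require that epoch $i\ge1$ contain exactly one error, made by player $i$ in the first half of the epoch in a round congruent to $z$. For small $\eps$, the epochs are long enough for Lemma~\ref{lem:stalemate}. Each requirement has conditional probability at least
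\[
\min\big\{1,\ \eps\lfloor E/(2L)\rfloor\big\}\,(1-\eps)^{nE},
\]
which is bounded away from zero. Thus there is an $\eta>0$, independent of $\eps$, with the following property. After any history outside $\mathcal B_t$, the chain visits $\CC$ within $(n+1)E$ rounds with probability at least $\eta$.

\medskip\noindent\emph{Step 3: the return time.}
If round $0$ has no error, then $T=1$. So $\PP(T>1)=O(\eps)$. Suppose that round $0$ has exactly one error and that the next $m+1$ rounds have none. The erring player is guilty and cooperates in rounds $1$ and $2$. By (R2), the others defect in round $1$ and cooperate in rounds $2$ and $3$. She is still guilty in round $3$ and cooperates, so Lemma~\ref{lem:basic}(c) gives $T\le m+2$. Hence $\PP(T>m+2)=O(\eps^2)$.

The events $\mathcal B_t$ increase with $t$. Applying Step 2 repeatedly and using \eqref{eq:bad}, we obtain
\[
\PP(T>t)\le O(\eps^2)\,(1-\eta)^{\lfloor(t-m-2)/((n+1)E)\rfloor}+O(\eps^{n+1})
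\qquad\text{for }m+2\le t\le H,
\]
uniformly in $t$. The sum of the right side over this range is $O(\eps)+O(\eps^{n-1})=O(\eps)$. At $t=H$ the first term is smaller than any power of $\eps$, so $\PP(T>H)=O(\eps^{n+1})$. By the Markov property and Lemma~\ref{lem:universal},
\[
\sum_{t\ge H}\PP(T>t)\le\PP(T>H)\,\max_h\EE_h[T_\CC]=O(\eps).
\]
Adding these bounds gives $\EE[T]=\sum_{t\ge0}\PP(T>t)=1+O(\eps)$. \qed

\subsubsection{Proof of Proposition \ref{prop:upper}(iii)}

Let player $i$ use $\Omega$ against unconditional cooperators. Let $x$ be her stationary frequency of defection, and let $y$ be the stationary probability of $\CC$. Each co-player defects with frequency $\eps$, so her payoff advantage is $x-\eps$. A union bound over the window gives $y\ge1-m[x+(n-1)\eps]$.

Start at $\CC$, and suppose that she alone errs in round $0$. Absent further errors, she cooperates in round $1$ and probes in round $2$. This probe is an offense, because (R2) prescribes $c$. It renews her guilt, and she goes on defecting in every second round until the next error. The expected number of her defections during an excursion from $\CC$ is therefore at least
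\[
\eps(1-\eps)^{n-1}\sum_{q\ge1}(1-\eps)^{2qn}.
\]
For small $\eps$, this exceeds some constant $\eta>0$. Hence $x\ge\eta y\ge\eta\big(1-m[x+(n-1)\eps]\big)$, and so $\liminf_{\eps\to0}x\ge\eta/(1+\eta m)>0$.

The final sentence of Proposition~\ref{prop:upper} follows from parts (i)--(iii) and Proposition~\ref{prop:lower}. \qed

\subsection{Proofs for Section \ref{sec:robust}: Evolutionary Robustness}

\subsubsection{Proof of Proposition \ref{prop:robust}}

We first verify \eqref{eq:W}. If $\ell$ of the other $N-1$ individuals are mutants, the probability of having exactly $k$ mutant co-players is
\[
P(k,\ell)=\binom{\ell}{k}\binom{N-1-\ell}{n-1-k}\Big/\binom{N-1}{n-1}.
\]
Thus $\bar b(j)=\sum_{k=0}^{n-1}P(k,j)\,b_k$ and $\bar a(j)=\sum_{k=1}^{n}P(k-1,j-1)\,a_k$. We use the identities
\[
\sum_{\ell=0}^{R}\binom{\ell}{p}\binom{R-\ell}{q}=\binom{R+1}{p+q+1}
\quad\text{and}\quad
(N-\ell)\binom{N-1-\ell}{n-1-k}=(n-k)\binom{N-\ell}{n-k}.
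\]
For $0\le k\le n-1$, they give
\[
\sum_{\ell=0}^{N-1}P(k,\ell)=\frac Nn
\qquad\text{and}\qquad
\sum_{\ell=0}^{N-1}(N-\ell)P(k,\ell)=(n-k)\gamma .
\]
Note that $\delta=\gamma-N/n$. On the left side of \eqref{eq:W}, the coefficient of $b_k$ is $(n-k)\gamma$ for $k\ge1$. The coefficient of $b_0$ is $n\gamma-N=n\delta$, because the term $\ell=0$ is omitted. The coefficient of $-a_k$ is
\[
\sum_{\ell=0}^{N-1}(N-\ell-1)P(k-1,\ell)=(n-k+1)\gamma-\frac Nn=(n-k)\gamma+\delta .
\]
This proves \eqref{eq:W}.

Now let the resident be a friendly rival, and fix a mutant. Consider a mixed group, with windows long enough for both strategies. Every limit point of its stationary distributions as $\eps\to0$ is invariant for error-free play. Applying defensibility to play started from that distribution shows that each resident earns at least as much as each mutant. Hence
\[
a_k\le b_k+o(1)\qquad\text{for }1\le k\le n-1 .
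\]
The average payoff in any group is at most $f(n)-1$, and efficiency gives $b_0\to f(n)-1$. Therefore
\[
a_k\le\frac{ka_k+(n-k)b_k}{n}+o(1)\le b_0+o(1)\qquad\text{for }1\le k\le n-1,
\]
and also $a_n\le f(n)-1=b_0+o(1)$.

Let $W$ denote the common value of the two sides of \eqref{eq:W}. Since $\gamma>0$ and $\delta\ge0$, these inequalities give $\liminf_{\eps\to0}W\ge0$. The average of the $N$ exponents in \eqref{eq:fix} is $\sigma W/N$. By Jensen's inequality,
\[
\frac1{\phi_\eps}\ge N\exp(\sigma W/N).
\]
It follows that $\limsup_{\eps\to0}\phi_\eps\le1/N$. \qed

\end{document}
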